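\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{}[theorem]
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\setenumerate{label=\rm(\roman*)}
\DeclareMathOperator{\cl}{cl}
\newcommand{\ba}{\backslash}
\newcommand{\lc}{\sqcap}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}

\title[Excluded minors have bounded girth]{The excluded minors for representability over a finite field have bounded girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rota's Conjecture states that representability over a finite field has finitely many excluded minors. We prove that, for every finite field, each excluded minor has a circuit and a cocircuit whose sizes are bounded in terms of the field. In particular, Rota's Conjecture holds for highly connected matroids over every finite field. The proof does not use the matroid minors structure theorem.
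\end{abstract}

\maketitle

\section{Introduction}

A matroid is an \emph{excluded minor} for $\GF(q)$-representability if it is not $\GF(q)$-representable but all of its proper minors are. Rota~\cite{Rota} conjectured that there are finitely many for each prime power~$q$. This is known for $q\le 4$ \cite{Tutte,Bixby,Seymour,GGK}. Geelen, Gerards and Whittle~\cite{GGW14} have announced a proof for all~$q$, based on their structure theory for matroid minors, but to our knowledge it has not appeared.

We do not prove the whole conjecture. We settle it, over every finite field, for matroids of large girth and for their duals.

\begin{theorem}\label{main}
For every prime power $q$ there is an integer $g$ such that every excluded minor for $\GF(q)$-representability has a circuit and a cocircuit, each with at most $g$ elements.
\end{theorem}

The cocircuits of a vertically $k$-connected matroid have at least $k$ elements, as do those of a $k$-connected matroid with at least $2k-2$ elements. This gives the highly connected case of the conjecture.

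\begin{corollary}
For every prime power $q$ there is an integer $k$ such that no excluded minor for $\GF(q)$-representability is vertically $k$-connected, and only finitely many are $k$-connected.
\end{corollary}

In fact, small circuits and cocircuits occur on every large side of a separation of bounded order.

\begin{theorem}\label{local}
For every prime power $q$ and integer $j\ge0$ there is an integer $g$ with the following property. If $M$ is an excluded minor for $\GF(q)$-representability, and $Y\subseteq E(M)$ satisfies $\lambda_M(Y)\le j$ and $|Y|>g$, then $Y$ contains a circuit and a cocircuit, each with at most $g$ elements.
\end{theorem}

\subsection*{Excluded minors over a general finite field}
Over any finite field, only finitely many excluded minors have a given branch width \cite{GW02}. An excluded minor has no long nested sequence of separations of a given order \cite{BG}, and no large projective geometry over $\GF(q)$ as a minor \cite{GGW06}. None of these results rules out highly connected excluded minors that resemble graphic matroids, cographic matroids, or matroids over a subfield. Mayhew, Whittle and van Zwam \cite{MWZ} reduced the case $q=5$ to a conjecture on fragile matroids, and Geelen and Hoersch \cite{GH} related that conjecture to circuit-hyperplane relaxations.

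Inequivalent representations are a further obstacle over larger fields. For $4$-connected matroids their number is bounded over each prime field \cite{GW13}, but not over any non-prime field of order at least nine \cite{GGW10}. Controlling them is part of the programme described in \cite{GGW14}; here we prove the bound that we need.

\subsection*{Overview of the proof}
We adapt the strategy that Brettell, Oxley, Semple and Whittle \cite{BOSW} used for $2$- and $3$-regular matroids, building on \cite{GGK,BCOSW}. They delete a pair $\{a,b\}$ from an excluded minor $M$. A stabiliser allows representations of $M\ba a$ and $M\ba b$ to be combined into a \emph{companion matrix}. The failure of this matrix to represent $M$ forces fragility, and an explicit description of the fragile matroids then limits~$M$.

Over a general field we have neither the stabiliser nor the description. To compensate, we replace the pair by a set $X$ containing a positive proportion of the elements under consideration, and find a single matrix $A$ with $M[A]\ba e=M\ba e$ for all $e\in X$. Section~\ref{fragsec} shows that the resulting fragility forces two rows of a reduced representation to be almost equal, and so yields a small cocircuit. Sections~\ref{apartsec} and~\ref{countsec} bound the number of representations; this bound takes the place of the stabiliser. We construct $A$ in Section~\ref{compsec}, and finish in Section~\ref{finalsec}.

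\section{Preliminaries}

Our terminology is that of Oxley \cite{Oxley}. Throughout, $\F=\GF(q)$ has characteristic~$p$, all representations are over $\F$, and all constants may depend on~$q$.

\subsection*{Representations}
Two representations are \emph{equivalent} if they differ by row operations and column scaling. We write $A(e)$ for the column of $A$ labelled by $e$, and $A/C$ and $A\ba D$ for the representations that $A$ induces on minors. If $\cA$ is a family of representations of $M$, then $M/C$ \emph{separates} $\cA$ when the representations $A/C$, for $A\in\cA$, are pairwise inequivalent. The same term is used for restrictions of $M/C$.

A linear map that sends each column of a representation to a non-zero multiple of itself acts as a scalar on the span of each component. Graphic matroids are uniquely representable.

Let $T$ be a basis of $M$. A representation has a reduced form with rows labelled by $T$ and columns labelled by $E(M)-T$. Its non-zero entries are the edges of the \emph{fundamental graph}, whose components are those of $M$. The submatrix on a set $S$ represents $(M/(T-S))|S$. Given two representations, label each edge by the ratio of their entries. A closed walk is \emph{balanced} if the product of its labels, with exponents alternately $1$ and $-1$, is~$1$. The two representations are equivalent if and only if every cycle is balanced.

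A matroid $N$ is an \emph{$s$-lift} of a matroid $N_0$ on the same ground set if they have representations such that the row space for $N_0$ is a subspace of codimension at most $s$ in the row space for $N$. Then $N_0^*$ is an $s$-lift of $N^*$. For lifts among the minors of a matroid, we use the representations induced by one fixed representation, so that lifts can be composed.

\subsection*{Connectivity}
Let $\lambda_M(X)=r(X)+r(E(M)-X)-r(M)$ and $\lc_M(X,Y)=r(X)+r(Y)-r(X\cup Y)$. A set $X$ contains a cocircuit if and only if $\lambda_M(X)<r(X)$. For disjoint $X$ and $Y$,
\begin{equation}\label{split}
\lambda_M(X)+\lambda_M(Y)=\lambda_M(X\cup Y)+\lc_M(X,Y)+\lc_{M^*}(X,Y).
\end{equation}

\begin{theorem}[Tutte's Linking Theorem; see {\cite[Section 8.5]{Oxley}}]\label{linking}
Let $X$ and $Y$ be disjoint subsets of $E(M)$. If $\lambda_M(Z)\ge k$ whenever $X\subseteq Z\subseteq E(M)-Y$, then $\lc_{M/C}(X,Y)\ge k$ for some $C\subseteq E(M)-(X\cup Y)$.
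\end{theorem}

A matroid $N$ is \emph{vertically $m$-connected} if $r(N)\ge m$, and $\lambda_N(X)\ge m-1$ whenever neither $X$ nor its complement spans. Every cocircuit of such a matroid has rank at least $m$. A matroid with a spanning vertically $m$-connected restriction is vertically $m$-connected.

\begin{lemma}\label{vert}\leavevmode
\begin{enumerate}
\item If $N$ is vertically $m$-connected and $r(S)\le s<m/2$, then $N\ba S$ has rank $r(N)$ and is vertically $(m-2s)$-connected.
\item If a vertically $m$-connected matroid is an $s$-lift of $N_0$, then $N_0$ is vertically $(m-s)$-connected.
\item For all $s$ and $m'$ there are $f$ and $m$ such that every $s$-lift $N$ of a vertically $m$-connected matroid $N_0$ has a set $S$ with $r_N(S)\le f$ for which $N\ba S$ is vertically $m'$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the set $S$ contains no cocircuit. Let $(X,Y)$ partition $E(N)-S$ into non-spanning sets. If $X\cup S$ or $Y\cup S$ does not span, then $\lc_N(X,Y)\ge m-1-s$. Otherwise $\lc_N(X,Y)\ge r(N)-2s$.

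For (ii), a set that does not span $N_0$ does not span the lift, and its connectivities in the two matroids differ by at most $s$.

For (iii), use induction on $s$, the case $s=0$ being clear. If $N$ is not vertically $m'$-connected, take a partition $(X,Y)$ into non-spanning sets with $\lambda_N(X)<m'$. Then $\lambda_{N_0}(X)<m'+s$. As $m$ is large, we may assume that $Y$ spans $N_0$, so that $r_{N_0}(X)<m'+s$ and $r_N(X)<m'+2s$. Now $N\ba X$ is an $(s-1)$-lift of $N_0\ba X$, and we apply (i) and induction.
\end{proof}

There are graphs $G$ whose girth and vertex connectivity are both at least $m$, by theorems of Erd\H os and Mader (see \cite{Diestel}). For such a graph, $M(G)$ is $m$-connected \cite[Section 8.6]{Oxley}, so $M(G)$ and $M^*(G)$ are both vertically $m$-connected.

\subsection*{Unavoidable structures}
We use Ramsey's Theorem and the following four results. The second is stated in dual form.

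\begin{theorem}[\cite{GW03}]\label{dense}
For every $t$ there is an integer $\alpha$ such that every simple $\F$-representable matroid $N$ with $|E(N)|>\alpha\, r(N)$ has an $M(K_t)$-minor.
\end{theorem}

\begin{theorem}[\cite{DHKMU}]\label{girth}
For every $t$ there is an integer $h$ such that every non-empty simple $\F$-representable matroid whose cocircuits all have at least $h$ elements has an $M(K_t)$- or $M^*(K_t)$-minor.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.1]{Atminas}}]\label{chains}
For every $n$ there is an integer $u$ with the following property. Suppose a bipartite graph has no induced subgraph that is an $n$-edge matching or the bipartite complement of one. Then each side can be partitioned into at most $u$ parts so that, for any two parts on opposite sides, the vertices of one have nested neighbourhoods in the other.
\end{theorem}

\begin{theorem}[\cite{MT}]\label{marcus}
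For every permutation matrix $\Pi$ there is an integer $\mu$ such that every $n\times n$ zero-one matrix with more than $\mu n$ ones has a submatrix, with its rows and columns in their original order, that has a one wherever $\Pi$ does.
\end{theorem}

\section{Matroids that agree on many deletions}\label{fragsec}

The next theorem is our substitute for a description of the fragile matroids. The permutation used at the end of its proof is one of the obstructions to monotone griddability found by Huczynska and Vatter \cite{HV}.

\begin{theorem}\label{twins}
For every $s$ there is an integer $\beta$ with the following property. Let $M_1$ and $M_2$ be distinct $\F$-representable matroids with the same ground set and the same rank. Let $X\subseteq Y$ be sets with $|X|\ge\beta$ and $\lambda_{M_1}(Y),\lambda_{M_2}(Y)\le s$, and suppose that $M_1\ba e=M_2\ba e$ for all $e\in X$. Then some subset of $Y$ of size at most $\beta|Y|/|X|$ contains a cocircuit of each of $M_1$ and $M_2$.
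\end{theorem}

\begin{proof}
By symmetry, some set $Z$ is a basis of $M_2$ but not of $M_1$. Then $X\subseteq Z$. Let $N_i=M_i/(Z-X)$. These two matroids have rank $|X|$, and they agree on every set that does not contain $X$. The set $X$ is a basis of $N_2$ and a circuit of $N_1$. Let $K$ be the set of non-loops outside $X$.

For $j\in K$, some set $(X-x)\cup j$ is a basis of $N_2$, and hence of $N_1$. So $j\notin\cl_{N_1}(X)$, and $(X-x)\cup j$ is a basis of both matroids for every $x\in X$. Thus $N_2|(X\cup K)$ has an $X\times K$ reduced representation $P$ with no zero entries.

Represent $N_1$ in $(\F^X/\langle\mathbf 1\rangle)\oplus\F$, where $\mathbf 1$ is the all-ones vector, so that the elements of $X$ are the unit vectors of $\F^X$ and each $j\in K$ is represented by $(R_j,1)$. Let $R$ be the $X\times K$ matrix with columns $R_j$. Comparing the bases of $N_1$ and $N_2$ gives the following.

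\begin{claim}\label{compare}
A non-empty square submatrix $P[I,I']$ is singular if and only if there is a non-zero $z\in\F^{I'}$, with coordinate sum zero, such that $R[I,I']z$ is a multiple of $\mathbf 1$. In particular, $P_{xj}P_{yj'}=P_{xj'}P_{yj}$ if and only if $R_{xj}-R_{yj}=R_{xj'}-R_{yj'}$.
\end{claim}

Suppose that rows $x$ and $y$ of $P$ agree on $K'\subseteq K$. By \ref{compare}, the difference of the corresponding rows of $R$ is constant on $K'$. Hence, in both $N_1$ and $N_2$, some non-zero linear functional vanishes outside $\{x,y\}\cup(K-K')$. This set therefore contains a cocircuit of each $M_i$. So it suffices to find two rows of $P$ that agree outside $Y$ and differ in few columns.

Let $T$ be the matrix with entries $T_{xj}=(P_{xj},R_{xj})$. A \emph{staircase} of width $d$ and length $n$ consists of $d$-tuples $\mathbf x_1,\dots,\mathbf x_n$ of rows and $d$-tuples $\mathbf j_1,\dots,\mathbf j_n$ of columns such that $T[\mathbf x_i,\mathbf j_l]$ equals a fixed matrix $a$, $b$ or $c$ according as $i<l$, $i=l$ or $i>l$. It is \emph{cyclic} if $b$ differs from $a$ in exactly one position of each row and each column, and likewise differs from $c$ in exactly one position of each row and each column. Let $n_0=p\,|\mathrm{GL}_2(\F)|$.

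\begin{claim}\label{stairs}
There is no cyclic staircase of width at most two and length $n_0$.
\end{claim}

\begin{subproof}
Suppose there is one. Fix a position in the blocks. The rows and columns through that position contain $2\times2$ submatrices of the forms
$\left[\begin{smallmatrix}a&a\\ b&a\end{smallmatrix}\right]$ and
$\left[\begin{smallmatrix}c&b\\ c&c\end{smallmatrix}\right]$.
By \ref{compare}, wherever $b$ differs from $a$ or from $c$, it does so in both coordinates. Hence, in each of $P$ and $R$, the staircase gives a block matrix $H$ whose blocks, which we again call $a,b,c$, have $b-a$ and $b-c$ invertible.

Let $z=(z_1,\dots,z_{n_0})$ with $z_i\in\F^d$. Then
\[(Hz)_{i+1}-(Hz)_i=(b-a)z_{i+1}-(b-c)z_i.\]
So all blocks of $Hz$ are equal precisely when $z_{i+1}=\Theta z_i$ for all $i$, where $\Theta=(b-a)^{-1}(b-c)$. In that case $\sum_i z_i=0$, because $\Theta^{n_0/p}$ is the identity, and the common block of $Hz$ is $(b-a)z_1$.

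For $P$, it follows that $H$ is non-singular; in particular, no row or column is repeated. For $R$, taking $z_1=(b-a)^{-1}\mathbf 1$ gives a non-zero $z$ with coordinate sum zero and $Hz=\mathbf 1$. This contradicts \ref{compare}.
\end{subproof}

For each possible entry $\tau$ of $T$, consider the bipartite graph of positions at which $T$ equals $\tau$. A large induced matching in this graph, or in its bipartite complement, would yield a long cyclic staircase of width one, by Ramsey's Theorem. So Theorem~\ref{chains} applies; take a common refinement of its partitions over all $\tau$. Also, $P[X,K-Y]$ has rank at most $\lambda_{M_2}(Y)$, and so has at most $q^s$ distinct rows.

We obtain constants $\beta_1$ and $u$, a set $X'\subseteq X$ with $|X'|\ge|X|/\beta_1$, and set-valued functions $S_1,\dots,S_u$ on $X'$ with the following properties.
\begin{itemize}
\item The rows of $P$ in $X'$ agree outside $Y$.
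\item The functions $S_i$ are the maps $x\mapsto\{j\in K_0:T_{xj}=\tau\}$, where $K_0$ ranges over the parts of a partition of $K\cap Y$, and $\tau$ over the possible entries.
\item For each $i$, the sets $S_i(x)$ are nested.
\end{itemize}
Let $f_i(x)=|S_i(x)|$. Rows $x,y\in X'$ of $P$ differ in at most $\sum_i|f_i(x)-f_i(y)|$ columns.

Let $\beta_2$ be a large constant, let $\beta=2u\beta_2+2$, and let $\ell=\lceil\beta_2|Y|/|X|\rceil$. If two members of $X'$ have the same vector $(\lfloor f_i(x)/\ell\rfloor)_{i=1}^u$, then they differ in at most $u\ell$ columns, and we are done. So assume these vectors are distinct.

Form a $u$-partite graph whose $i$th class is the set of values of $\lfloor f_i/\ell\rfloor$, by making each of these vectors a clique. The graph has at most $2u|X|/\beta_2$ vertices and at least $|X|/\beta_1$ cliques. A $\delta$-degenerate graph on $v$ vertices has at most $2^\delta v$ non-empty cliques. So, by taking $\beta_2$ large, we force a subgraph of arbitrarily large minimum degree, and hence a subgraph of arbitrarily large average degree between two of the classes.

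By Theorem~\ref{marcus}, for any prescribed $n$ we can therefore find two of the functions, say $S$ and $S'$, and rows $x_1,y_1,\dots,x_n,y_n$ such that
\begin{gather*}
S(x_1)\subsetneq S(y_1)\subsetneq S(x_2)\subsetneq S(y_2)\subsetneq\dotsb,\\
S'(y_1)\subsetneq S'(x_1)\subsetneq S'(y_2)\subsetneq S'(x_2)\subsetneq\dotsb.
\end{gather*}
Choose $j_i\in S(y_i)-S(x_i)$ and $j_i'\in S'(x_i)-S'(y_i)$. For large $n$, Ramsey's Theorem gives a staircase of length $n_0$ among the tuples $(x_i,y_i)$ and $(j_i,j_i')$. In positions $(y,j)$ and $(x,j')$ we have $b=c\ne a$. In positions $(x,j)$ and $(y,j')$ we have $b\ne c$, and so $b=a$ by the case of width one in \ref{stairs}. The staircase is thus cyclic, contradicting \ref{stairs}.
\end{proof}

\section{Keeping representations apart}\label{apartsec}

The aim of this section is to contract elements until a given highly connected minor, slightly modified, becomes spanning, without identifying any two representations. We first use pivots that leave a given submatrix unchanged, in the manner of the allowable pivots of \cite{GGK,BOSW}.

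\begin{lemma}\label{pivots}
Let $\cA$ consist of $n$ pairwise inequivalent representations of $M$, and let $B$ be a connected minor of $M$. Then there is a set $C\subseteq E(M)-E(B)$ such that $M/C$ separates $\cA$, $r(M/C)\le r(B)+2n^2$, and $(M/C)|E(B)$ is a $2n^2$-lift of $B$.
\end{lemma}

\begin{proof}
Choose a basis $T$ so that the submatrix on $S=E(B)$ represents $B$. We enlarge $S$ in stages. Suppose the fundamental graph has at most $i$ components on $S$, and that $A,A'\in\cA$ have equivalent submatrices on $S$. Among the bases that give the same submatrices on $S$ for all members of $\cA$, and the cycles $Z$ that are unbalanced for $A$ and $A'$, choose $T$ and $Z$ to minimise $|Z-S|$, and then $|Z|$. Then $Z$ is induced.

Each component on $S$ has at most three neighbours in $Z-S$. Otherwise two of these neighbours split $Z$ into arcs that each have an internal vertex outside $S$. Closing the arcs by a path through the component gives two closed walks, one of which is unbalanced. That walk contains an unbalanced cycle with fewer vertices outside $S$.

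Suppose $|Z|>4$ and some $v\in Z-S$ has no neighbour in $S$. Pivoting on an edge $vw$ of $Z$ changes no entry on $S$, and makes $Z-\{v,w\}$ an unbalanced cycle. This contradicts the choice of $Z$. Hence $|Z-S|\le\max\{4,3i\}\le4i$.

Replace $S$ by $S\cup Z$. There are now at most $i+1$ components, and $\cA$ has more equivalence classes on $S$. After at most $n-1$ stages all the submatrices are inequivalent, and fewer than $2n^2$ elements have been added. Take $C=T-S$.
\end{proof}

\begin{lemma}\label{fewbad}
Let $\cA$ consist of $n$ pairwise inequivalent representations of $N$. Suppose $N$ has a vertically $(d+4)$-connected restriction $B$ with $r(N)\le r(B)+d$. Then the set of elements $x$ for which $N/x$ does not separate $\cA$ has rank at most $(d+2)n^2$.
\end{lemma}

\begin{proof}
Otherwise there are distinct $A,A'\in\cA$ and an independent set $I$ of size $2d+4$ such that $A/x$ and $A'/x$ are equivalent for all $x\in I$. Extend $I$ to a basis, and let $Z$ be an unbalanced cycle in the fundamental graph $G$. Every unbalanced cycle contains $I$. Let $I'$ consist of every second member of $I$ around $Z$. Then $Z-I'$ consists of $d+2$ paths, each containing a non-loop of $N/I'$.

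If a partition $(B_1,B_2)$ of $E(B)$ has $\lc_{N/I'}(B_1,B_2)=0$, then $\lambda_B(B_1)\le d+2$. So one part spans $B$, and the other consists of loops of $N/I'$. Hence the non-loops of $N/I'$ in $E(B)$ lie in one component, and $N/I'$ has at most $d+1$ components of positive rank.

Thus some path of $G-I'$, internally disjoint from $Z$, joins two of the paths of $Z-I'$. It forms two new cycles with $Z$. Each misses a member of $I'$, and so is balanced. But then $Z$ is balanced, a contradiction.
\end{proof}

Let $B$ be a minor of $M$. A set $Z\subseteq E(M)$ is \emph{$B$-small} if $E(B)-Z$ spans $B$. In this case $r_B(Z\cap E(B))\le\lambda_M(Z)$. Conversely, if $B$ is vertically $m$-connected and $r_B(Z\cap E(B))<m$, then $Z$ is $B$-small.

In the next proof, the first step is an uncrossing argument of the kind used for tangles in \cite{GGW06}. The basis exchange at the end plays the role of the rerouting arguments used to pack paths in graphs (see \cite{BHJ}, for example).

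\begin{lemma}\label{step}
Let $n$ and $d$ be positive integers, let $m'\ge d+4$, and let $L=2(d+2)n^2+1$. There are $f$ and $m$ with the following property. Suppose $M/C$ separates a family $\cA$ of $n$ representations of $M$, and has a vertically $m$-connected restriction $B$ with $r(M/C)=r(B)+d$. Let $P=\cl_M(C\cup E(B))$ and $D=E(M)-P$, and suppose that $\lambda_M(Z)\ge L$ for every $B$-small set $Z\supseteq D$. Then there are sets $C'$ and $S\subseteq E(B)$ such that
\begin{enumerate}
\item $M/C'$ separates $\cA$, and $r_B(S)\le f$;
\item $B'=(M/C')|(E(B)-S)$ is a vertically $m'$-connected $L$-lift of $B\ba S$; and
\item $r(M/C')=r(B')+d-1$ and $P\subseteq\cl_M(C'\cup E(B'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a maximal $C_1\subseteq C$ such that, in $M_1=M/C_1$, every $B$-small set containing $D$ has connectivity at least $L$. Call such a set \emph{tight} if its connectivity equals $L$. When $m>2L$, the union of two tight sets is $B$-small, and so is tight by submodularity. By maximality, each element of $C-C_1$ lies in a tight set.

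If $C_1\ne C$, let $Z$ be a tight set containing $C-C_1$; otherwise let $Z=\emptyset$. Then $r_B(Z\cap E(B))\le L$ and $\lc_{M_1}(E(B)-Z,C-C_1)\le L$. So $M_1|(E(B)-Z)$ is an $L$-lift of $B|(E(B)-Z)$. By Lemma~\ref{vert}(i) and (iii), for suitable $f$ and $m>f$, there is a set $S\subseteq E(B)$ with $r_B(S)\le f$ such that $B'=M_1|(E(B)-S)$ is a vertically $m'$-connected $L$-lift of $B\ba S$. Note that $E(B')$ spans $B$.

Let $\mathcal I$ be the set of bases of $P-(C_1\cup E(B'))$ in $M_1/E(B')$. For $I\in\mathcal I$, the matroid $M_1/I$ has $B'$ as a restriction and has rank $r(B')+d$. Some $I\in\mathcal I$ is contained in $C-C_1$, and for this $I$ the matroid $M_1/I$ separates $\cA$.

\begin{claim}
There is a set $I^*\in\mathcal I$ with $r_{M_1/I^*}(D)\ge L$.
\end{claim}

\begin{subproof}
Every set avoiding $E(B')$ is $B$-small. So Theorem~\ref{linking} gives a set $I_0\subseteq P$ with $\lc_{M_1/I_0}(D,E(B'))\ge L$. Replace $I_0$ by a basis of $I_0$ in $M_1/E(B')$. This does not decrease $r_{M_1/I_0}(D)$, and does not change $r_{M_1/(I_0\cup E(B'))}(D)$, so the inequality persists. Extend $I_0$ to $I^*\in\mathcal I$. The further contraction leaves the rank of $E(B')$ unchanged, so it cannot decrease the local connectivity. Hence $r_{M_1/I^*}(D)\ge L$.
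\end{subproof}

Among the sets $I\in\mathcal I$ for which $M_1/I$ separates $\cA$, choose one with $|I\cap I^*|$ maximum. For each $x\in I^*-I$ there is a $y\in I-I^*$ with $(I-y)\cup x\in\mathcal I$. By the choice of $I$, the matroid $M_1/((I-y)\cup x)$ does not separate $\cA$, and so neither does $M_1/(I\cup x)$.

Let $b=(d+2)n^2$. By Lemma~\ref{fewbad}, $r_{M_1/I}(I^*-I)\le b$. As $I$ and $I^*$ are independent sets of equal size, we also have $r_{M_1/I^*}(I-I^*)\le b$. Therefore
\[r_{M_1/I}(D)\ge r_{M_1/(I\cup I^*)}(D)\ge L-b>b.\]
By Lemma~\ref{fewbad} again, $M_1/(I\cup x)$ separates $\cA$ for some $x\in D$. Since $x\notin P$, the set $C'=C_1\cup I\cup x$ is as required.
\end{proof}

\begin{theorem}\label{transfer}
For every $n$ there is an integer $k=k(n)$ such that, for every $m'$, there are $f$ and $m$ with the following property. Suppose $M/J$ separates a family $\cA$ of $n$ representations of $M$, and has a connected, vertically $m$-connected minor $B$. Suppose also that
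\begin{equation}\label{star}
\lambda_M(Z)\ge k\text{ for every $B$-small set $Z$ containing a cocircuit of }M/J.
\end{equation}
Then there are sets $C$ and $S\subseteq E(B)$, with $r_B(S)\le f$, such that $M/C$ separates $\cA$, and $(M/C)|(E(B)-S)$ spans $M/C$ and is a vertically $m'$-connected $f$-lift of $B\ba S$.
\end{theorem}

\begin{proof}
Let $d_0=2n^2$ and $k=2(d_0+2)n^2+1$. Let $m_0=\max\{m',d_0+4\}$. For $1\le d\le d_0$, let $m_d\ge m_{d-1}$ be a value of $m$ given by Lemma~\ref{step} for $n$, $d$ and $m_{d-1}$.

Apply Lemma~\ref{pivots} to $M/J$, and then Lemma~\ref{vert}(iii). For large $m$, we obtain $C\supseteq J$ such that $M/C$ separates $\cA$ and has a vertically $m_{d_0}$-connected restriction $B'$ that is a $d_0$-lift of $B\ba S$, where $r_B(S)$ is bounded independently of $m$. Thus $E(B')$ spans $B$, and $r(M/C)\le r(B')+d_0$.

Now apply Lemma~\ref{step} at most $d_0$ times, until the restriction spans. The total rank in $B$ of the discarded sets, and the total codimension of the lifts, are at most a constant $f$; take $m>f$. At each stage the ground set of the current restriction spans $B$, so a set that is small for this restriction is $B$-small. Moreover, $J\subseteq P$, so $D$ contains a cocircuit of $M/J$. Hence \eqref{star} supplies the remaining hypothesis of Lemma~\ref{step}.
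\end{proof}

Note that \eqref{star} holds whenever $M$ is vertically $(k+1)$-connected and $r(B)\ge k$.

\section{Counting representations}\label{countsec}

Let $c_0=q^{9q^2}$.

\begin{lemma}\label{spanning}
For every $f$ there is an integer $s_0$ such that the following holds for all $s\ge s_0$. If $N$ has a spanning restriction $M(K_{s,s})\ba S$, where $S$ has rank at most $f$, then $N$ has at most $c_0$ inequivalent representations.
\end{lemma}

\begin{proof}
Suppose $\cA$ consists of $n=c_0+1$ pairwise inequivalent representations. Let $V=V(K_{s,s})$. We may assume that every $A\in\cA$ takes values in the subspace of $\F^V$ with coordinate sum zero, and represents the remaining edges by their signed incidence vectors. Choose a set $R$ of at most $n^2$ elements such that any two members of $\cA$ assign non-proportional vectors to some element of $R$.

Label each vertex $v$ by $(A(e)_v:A\in\cA,\ e\in R)$. At most $2f$ vertices meet $S$. For large $s$, each side of $K_{s,s}$ has $3p+1$ other vertices with equal labels. From these, form disjoint sets $W_1,W_2,W_3$, each with $p$ vertices on each side, and let $V'=V-(W_1\cup W_2\cup W_3)$. For $e\in R$, the vectors $A(e)$ sum to zero on each $W_i$. Every label still occurs on $V'$, so restricting these vectors to $V'$ does not affect which of them are proportional.

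For a colouring $\chi\colon V'\to\{1,2,3\}$ and a vector $x$, let $\chi(x)$ be the triple of sums of $x$ over the colour classes. Each set $W_i\cup\chi^{-1}(i)$ induces a connected subgraph. Contracting these subgraphs gives a rank-two minor of $N$ in which $e\in R$ is represented by $\chi(A(e))$. So whether $\chi(A(e))$ is zero, and whether $\chi(A(e))$ and $\chi(A(e'))$ are linearly independent, does not depend on $A$.

\begin{claim}\label{oneelt}
For each $e\in R$ there are at most $q^{q-1}$ distinct vectors $A(e)$.
\end{claim}

\begin{subproof}
The subsets of $V'$ on which $A(e)$ sums to zero are the same for all $A$. Let $U\subseteq V'$ be maximal with no non-empty zero-sum subset. Its partial sums are distinct and non-zero, so $|U|<q$. Each $v\in V'-U$ lies in a zero-sum subset of $U\cup v$. Hence $A(e)$ is determined by its restriction to $U$.
\end{subproof}

Let $\cA_0=\cA$. While $|\cA_{i-1}|>1$, choose $e_i\in R$ on which two members of $\cA_{i-1}$ are not proportional. Let $\cA_i$ be a largest subfamily of $\cA_{i-1}$ whose members are proportional on $e_i$, and choose $A_i\in\cA_{i-1}-\cA_i$. This ends with $\cA_t=\{A\}$, say, and $n\le q^{(q-1)t}$ by \ref{oneelt}.

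Choose $\chi$ uniformly at random. Let $\mathcal E_i$ be the event that $\chi(A(e_i))$ and $\chi(A_i(e_i))$ are linearly independent.

\begin{claim}
Each event $\mathcal E_i$ has probability at least $1/9$.
\end{claim}

\begin{subproof}
We use a standard variant of the Schwartz--Zippel Lemma: a non-zero function of $\chi$ that is a sum of terms, each depending on at most $h$ vertices, is non-zero with probability at least $3^{-h}$. To see this, use induction on the number of vertices, and condition on the colour of one of them. If all three resulting functions are non-zero, we are done. Otherwise, subtracting a zero one from a non-zero one shows that the latter is a sum of terms depending on at most $h-1$ vertices, and again we are done.

Apply this, with $h=2$, to the determinant formed by the first two coordinates of $\chi(A(e_i))$ and $\chi(A_i(e_i))$. Since $A(e_i)$ and $A_i(e_i)$ are independent, this determinant is non-zero for some $\chi$ that uses each of the first two colours once.
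\end{subproof}

Suppose $i<l$ and both $\mathcal E_i$ and $\mathcal E_l$ occur. Then $\chi(A(e_i))$ and $\chi(A(e_l))$ are independent. For otherwise, as $A_l(e_i)$ is proportional to $A(e_i)$, both $\chi(A(e_l))$ and $\chi(A_l(e_l))$ would be multiples of the non-zero vector $\chi(A(e_i))$. So at most $q+1$ of the events occur together. Thus $t\le9(q+1)$ and $n\le c_0$, a contradiction.
\end{proof}

\begin{lemma}\label{densecase}
There is an integer $k_0$ such that, if $M$ is vertically $k_0$-connected and has a simple restriction $M|X$ with $|X|>k_0\,r(X)$, then $M$ has at most $c_0$ inequivalent representations.
\end{lemma}

\begin{proof}
Suppose $\cA$ consists of $n=c_0+1$ pairwise inequivalent representations, and let $k=k(n)$. Let $f'$ and $m$ be given by Theorem~\ref{transfer} for $m'=2$. Choose $s\ge\max\{k,m\}$ so that Lemma~\ref{spanning} applies with $f'$.

By Theorem~\ref{dense}, we may assume that $M$ has an $M(K_t)$-minor with $t$ as large as we wish. Apply Theorem~\ref{transfer} to this minor, with $J=\emptyset$ and $m'=k+1$. We obtain a vertically $(k+1)$-connected contraction $N$ of $M$ that separates $\cA$ and has an $f$-lift of $M(K_{t-2f})$ as a restriction, where $f$ is independent of $t$.

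This lift is represented by a signed incidence matrix with $f$ further rows. Split the vertices into two halves, and orient the edges between them from the first half to the second. For large $t$, Ramsey's Theorem gives a $K_{s,s}$ between the halves on which each further row is constant. There, these rows lie in the row space of the incidence matrix. So $N$ has a restriction $B\cong M(K_{s,s})$.

Apply Theorem~\ref{transfer} to $N$ and $B$, with $J=\emptyset$ and $m'=2$. As $B$ is a restriction of $N$, the resulting lift of $B\ba S$ has rank at most $r(B\ba S)$, and so equals $B\ba S$. This contradicts Lemma~\ref{spanning}.
\end{proof}

The next theorem is the one that replaces the stabiliser.

\begin{theorem}\label{bound}
There are integers $c$, $k$ and $m$ with the following property. Let $G$ be a graph whose girth and vertex connectivity are at least $m$. Suppose that $M/J$ has a minor $B\in\{M(G),M^*(G)\}$ satisfying \eqref{star}. Then every family of representations of $M$ that is separated by $M/J$ has at most $c$ members.
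\end{theorem}

\begin{proof}
Let $c=c_0\,(q^{c_0})!$, let $n=c+1$, and let $k=k(n)$. Let $f_1$ be the value of $f$ given by Lemma~\ref{vert}(iii) for $n^2$ and $k_0$, and let $m'=k_0+2f_1+2$. Let $f$ be given by Theorem~\ref{transfer} for $n$ and $m'$. Take $m$ large in terms of all these constants.

Suppose $M/J$ separates a family $\cA$ of size $n$. By Theorem~\ref{transfer}, some $M/C$ separates $\cA$ and has a spanning restriction $B'$ that is a vertically $m'$-connected $f$-lift of $B\ba S$. Here $|S|\le f$, because $B$ has no small circuits. If $B=M(G)$, then $B'$ is simple, has rank at most $|V(G)|+f$, and has at least $m|V(G)|/2-f$ elements. This contradicts Lemma~\ref{densecase}. So $B=M^*(G)$.

Since $B'$ is connected and spanning, two representations of $M/C$ that are equivalent on $B'$, but not on $M/C$, are inequivalent on $E(B')\cup e$ for some non-loop $e$. Hence there is a set $R$ of at most $n^2$ further non-loops such that $N=(M/C)|(E(B')\cup R)$ separates $\cA$. The matroid $N$ is vertically $m'$-connected, so every circuit of $N^*$ has at least $m'$ elements.

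Now $M(G)/S$ is an $f$-lift of $(B')^*=N^*/R$. By Lemma~\ref{vert}(ii), $N^*/R$ is vertically $(m-2f)$-connected. Regarding the elements of $R$ as loops of this matroid, $N^*$ is an $n^2$-lift of it. So there is a partition $(P,D)$ of $E(N)$ such that $N^*|P$ is vertically $k_0$-connected and $r_{N^*}(D)\le f_1$. It follows that $D$ is independent in $N^*$, and so $|D|\le f_1$. By Lemma~\ref{vert}(i), $N|P$ is connected and spans $N$.

\begin{claim}\label{indep}
If $I\subseteq D$ is independent in $N$, then $\cA$ has at most $c_0$ equivalence classes on $N|(P\cup I)$.
\end{claim}

\begin{subproof}
We may assume that $I$ is a basis of $N|D$. Then $D-I$ is a basis of $N^*/P$, so $N^*|P$ is a spanning restriction of $N^*/(D-I)$. This restriction is simple, has rank at most $|V(G)|+n^2$, and has at least $m|V(G)|/2-f-f_1$ elements. So Lemma~\ref{densecase} applies to $N^*/(D-I)$, which is the dual of $N|(P\cup I)$.
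\end{subproof}

Starting with $I=\emptyset$, add to $I$ an element of $D-\cl_N(I)$ whenever doing so increases the number of classes on $P\cup I$. By \ref{indep}, this stops with $|I|<c_0$ and with at most $c_0$ classes. Consider one class, and make its members equal on $P\cup I$. They are then proportional on each element of $D-\cl_N(I)$. Each member is therefore determined, up to equivalence, by an injection from the parallel classes of $\cl_N(I)$ to the points in the span of $I$. So the class has at most $(q^{c_0})!$ members, and $n\le c$, a contradiction.
\end{proof}

\section{A companion matrix for many elements}\label{compsec}

In this section and the next, $M$ is an excluded minor for $\F$-representability, with ground set $E$. It is simple and its proper restrictions are representable, so a set of rank $h$ has at most $q^h$ elements. The final step of the next proof uses the finiteness of the number of ways in which a set can act across a separation of bounded order, as in \cite{GW02,BG}.

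\begin{lemma}\label{companion}
For every $j$ there are $s$, $\gamma$ and $h$ with the following property. Suppose that $\lambda_M(Y^*)\le j$, and that $Y^*$ contains a cocircuit but none of rank at most $h$. Then there are sets $X\subseteq Y\subseteq Y^*$ and a matrix $A$ over $\F$ such that
\begin{enumerate}
\item $\lambda_M(Y)\le s$, the set $Y$ contains a cocircuit, and $|X|\ge|Y|/\gamma$; and
\item $M[A]$ has rank $r(M)$, and $M[A]\ba e=M\ba e$ for all $e\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $c$, $k$ and $m$ from Theorem~\ref{bound}. Let
\[w=3(c+1),\qquad k_1=k+2w+j,\qquad s=2k_1+8k_1^2,\]
and let $h$ be large. Let $Y_1$ be a minimal subset of $Y^*$ that contains a cocircuit and has $\lambda_M(Y_1)\le2k_1$.

\begin{claim}\label{oneside}
If $\lambda_M(Z)\le k_1$, then $Y_1\cap Z$ or $Y_1-Z$ has rank at most $4k_1$.
\end{claim}

\begin{subproof}
By \eqref{split}, the connectivities of these two sets sum to at most $4k_1$. By the minimality of $Y_1$, one of the sets contains no cocircuit. Its rank equals its connectivity.
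\end{subproof}

\begin{claim}\label{thick}
There is a set $Y\subseteq Y_1$ with $r(Y_1-Y)\le8k_1^2$ such that $r(D\cap Y)>4k_1$ for every cocircuit $D$ that meets $Y$.
\end{claim}

\begin{subproof}
Start with $Y=Y_1$. While some cocircuit $D$ violates the condition, replace $Y$ by $Y-D$. After $i$ steps, $r(Y)\le r(Y_1)-i$ and $r(Y_1-Y)\le4k_1i$. If $i=2k_1+1$, then
\[r(Y\cup(E-Y_1))\le r(M)+\lambda_M(Y_1)-i<r(M).\]
So $Y_1-Y$ contains a cocircuit, which is impossible for large $h$.
\end{subproof}

We have $\lambda_M(Y)\le s$ and $r(Y)>h-8k_1^2>s$, so $Y$ contains a cocircuit. Let $W=E-Y$, let $J$ be a basis of $M/Y$, and let $N=M/J$. Then $Y$ spans $N$, $N|Y=M|Y$, and $r_N(W-J)\le s$. Every cocircuit of $N$ meets $Y$. So, by \ref{thick}, deleting at most $2w$ elements from $N$ does not lower its rank.

\begin{claim}\label{classes}
If $Q\subseteq Y$ and $|Q|=c+1$, then the representations of $M\ba Q$ induce at most $c$ inequivalent representations of $N\ba Q$.
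\end{claim}

\begin{subproof}
The matroid $M\ba Q/W$ is representable and has positive rank, and its cocircuits have rank at least $h-s-c-1$. Apply Theorem~\ref{girth} to its simplification. For large $h$, it has a minor $B\in\{M(G),M^*(G)\}$, where $G$ is a fixed graph whose girth and vertex connectivity exceed $m+4k_1$. Then $B$ is a minor of $N\ba Q$, and $E(B)\subseteq Y-Q$.

By Theorem~\ref{bound}, it suffices to check \eqref{star} in $M\ba Q$. Suppose that a $B$-small set $Z$ contains a cocircuit of $N\ba Q$ and has $\lambda_{M\ba Q}(Z)<k$. Then $\lambda_M(Z\cup Q)\le k_1$, and $Z\cup Q$ contains a cocircuit of $N$. By \ref{thick}, $r(Y_1\cap(Z\cup Q))>4k_1$. But also $r(Y_1-(Z\cup Q))\ge r(B)>4k_1$, contradicting \ref{oneside}.
\end{subproof}

Fix $y_0\in Y$. Call a set $Q\subseteq Y-y_0$ \emph{bad} if $|Q|\le w$ and some element of $Q$ is not spanned, in $N$, by any single component of $N\ba Q$.

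\begin{claim}
There are at most $2^{q^s}$ pairwise disjoint bad sets.
\end{claim}

\begin{subproof}
For each bad set $Q$, there is a separator $U$ of $N\ba Q$, avoiding $y_0$, such that some element of $Q$ is spanned by neither $U$ nor its complement in $N\ba Q$. The set $W-J$ meets at most $q^s$ parallel classes of $N$. So, if the claim fails, there are disjoint bad sets $Q_1$ and $Q_2$ whose separators $U_1$ and $U_2$ contain the same non-loops of $W-J$.

Let $U$ be the set of non-loops in $(U_1\triangle U_2)-(Q_1\cup Q_2)$. This is a separator of $N\ba(Q_1\cup Q_2)$ contained in $Y-y_0$. If it is non-empty, then $Z=U\cup Q_1\cup Q_2$ contains a cocircuit of $M$, and $\lambda_M(Z)=\lambda_N(Z)\le2w$. This contradicts the minimality of $Y_1$. So $U$ is empty.

Since $N\ba(Q_1\cup Q_2)$ has rank $r(N)$, both $U_2$ and its complement in $N\ba Q_2$ are spanned by their elements outside $Q_1$. Hence every element of $Q_1$ is spanned by $U_1$ or by its complement in $N\ba Q_1$, a contradiction.
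\end{subproof}

Removing $y_0$ and a maximal family of disjoint bad sets from $Y$ leaves a set $Y'$ with no bad subsets. For large $h$ we have $|Y'|\ge|Y|/2$. For each $e\in Y'$, choose a representation $A_e$ of $M\ba e$.

\begin{claim}\label{glue}
There are a set $X_0\subseteq Y'$, with $|X_0|\ge|Y|/(12c^3)$, and a matrix $\hat A$ with $r(N)$ rows and with columns labelled by $E(N)$, such that $A_e/J$ is equivalent to $\hat A\ba e$ for all $e\in X_0$.
\end{claim}

\begin{subproof}
Call distinct $e,f\in Y'$ \emph{close} if $A_e$ and $A_f$ induce equivalent representations of $N\ba Q$ for some $Q\subseteq Y'$ with $e,f\in Q$ and $|Q|=c+1$. By \ref{classes}, any $c+1$ elements of $Y'$ include a close pair. A maximal set with no close pair therefore contains an element $a$ that is close to at least $|Y'|/c-1\ge|Y|/(4c)$ others.

For each $e$ close to $a$, we can make $A_e/J$ equal to $A_a/J$ outside $\Delta_e\cup e$, where $a\in\Delta_e\subseteq Y'-e$ and $|\Delta_e|=c$. Let $\hat A_e$ be obtained from $A_e/J$ by adjoining column $e$ of $A_a/J$. Put $e$ and $f$ in the same class if corresponding columns of $\hat A_e$ and $\hat A_f$ are proportional. It suffices to show that there are at most $c(2c+1)$ classes.

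Suppose not, and take one element from each class. The digraph on these elements with an arc from $e$ to $f$ when $f\in\Delta_e$ has out-degrees at most $c$, so it is $(2c+1)$-colourable. Hence it has a stable set $Q$ of size $c+1$. By \ref{classes}, there are distinct $e,f\in Q$ and a linear map $\theta$ taking each column of $\hat A_e\ba Q$ to a non-zero multiple of the corresponding column of $\hat A_f\ba Q$.

The two matrices are equal outside $Q'=Q\cup\Delta_e\cup\Delta_f$. So $\theta$ is a scalar on the span of each component of $N\ba Q'$. As $|Q'|\le w$ and $Q'$ is not bad, each column of $\hat A_e\ba Q$ lies in one of these spans. Thus the columns of $\hat A_e$ and $\hat A_f$ are proportional outside $Q$. On $Q$, both matrices equal $A_a/J$. So $e$ and $f$ are in the same class, a contradiction.
\end{subproof}

It remains to restore $J$. Let $V$ be the column space of $\hat A$, and let $V'\subseteq V$ be spanned by the columns in $W-J$. Then $\dim V'\le s$. For $e\in X_0$, we may assume that $A_e$ takes values in $V\oplus\F^J$, that it represents $J$ by unit vectors, that $A_e(y)=\hat A(y)$ for $y\in Y-e$, and that its projection to $V$ is $\hat A\ba e$. For $S\subseteq W$, let $U_e(S)=\langle A_e(S)\rangle\cap V$, which is a subspace of $V'$. For every $T\subseteq Y-e$,
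\begin{equation}\label{across}
r_{M/S}(T)=\dim\bigl(\langle\hat A(T)\rangle+U_e(S)\bigr)-\dim U_e(S).
\end{equation}

Call $(M/S)|Y$ the \emph{type} of $S$. The type is determined by whether $S$ spans $y_0$, together with the restrictions of $M\ba y_0/S$ and $M/y_0/S$ to $Y-y_0$. Since $M\ba y_0$ and $M/y_0$ are representable, each of these restrictions is determined by a subspace of a fixed space of dimension at most $s$. So the number of types is bounded in terms of $s$.

The \emph{profile} of $e\in X_0$ is the set of pairs $\bigl((M/S)|Y,\,U_e(S)\bigr)$ with $S\subseteq W$. The number of possible profiles is bounded too. Thus, for a constant $\gamma$, some $X\subseteq X_0$ with $|X|\ge|Y|/\gamma$ consists of elements with the same profile. Fix $b\in X$, and obtain $A$ from $A_b$ by adjoining the column $\hat A(b)$. Then $A$ has rank $r(M)$.

Let $e\in X$, $S\subseteq W$ and $T\subseteq Y-e$. There is a set $S'\subseteq W$ of the same type as $S$ with $U_e(S')=U_b(S)$. By \eqref{across},
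\begin{align*}
r_{M[A]}(S\cup T)&=r_M(S)+\dim\bigl(\langle\hat A(T)\rangle+U_b(S)\bigr)-\dim U_b(S)\\
&=r_M(S)+r_{M/S'}(T)=r_M(S\cup T).
\end{align*}
Hence $M[A]\ba e=M\ba e$, as required.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{local}}\label{finalsec}

\begin{proof}[Proof of Theorem~\ref{local}]
The set of excluded minors is closed under duality, so it suffices to find the cocircuit. Take $s$, $\gamma$ and $h$ from Lemma~\ref{companion}, and let $\beta$ be given by Theorem~\ref{twins} for $s+1$. Let
\[g=q^{h+j}+2\gamma(\beta+1).\]
Suppose that $\lambda_M(Y^*)\le j$ and $|Y^*|>g$, but that $Y^*$ contains no cocircuit with at most $g$ elements. Then $r(Y^*)>j$, so $Y^*$ contains a cocircuit, and every such cocircuit has rank greater than $h$. Let $X$, $Y$ and $A$ be given by Lemma~\ref{companion}. As $Y$ contains a cocircuit, $|Y|>g$, and so $|X|>\beta$.

Choose $b\in X$. It is not a loop of $M$ or of $M[A]$. We have $M[A]\ba b=M\ba b$, while $M[A]\ne M$ because $M$ is not representable. Hence $M[A]/b\ne M/b$. These two contractions are representable and have the same rank, and they agree after deleting any element of $X-b$. In each of them, $Y-b$ has connectivity at most $s+1$. By Theorem~\ref{twins}, $Y-b$ contains a cocircuit of $M/b$, and hence of $M$, of size at most
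\[\beta\,\frac{|Y|-1}{|X|-1}\le2\beta\gamma\le g.\]
This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $g$ from Theorem~\ref{local} with $j=0$. An excluded minor $M$ has a circuit and a cocircuit, so the result is immediate if $|E(M)|\le g$. Otherwise apply Theorem~\ref{local} with $Y=E(M)$.
\end{proof}

\end{document}
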